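# THE LARGEST CLUSTER IN THE INTERSECTION OF THE RANGES OF PLANAR RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Let $S_1(n),\dots,S_p(n)$, $p\ge 2$, be independent simple random walks in $\mathbb Z^2$. We show that the largest connected cluster of
$$S_1[0,n]\cap\cdots\cap S_p[0,n]$$
has $n\exp\{-\Theta(\sqrt{\log n})\}$ sites, and we find the order of its moderate deviations. Both results come from a percolation threshold: the intersection acquires a giant cluster in a box of side $N$ when each walk has made order $\log N$ excursions to that box.

## 1. Introduction.

Fix an integer $p\ge2$ and take independent simple random walks $\{S_1(n)\},\dots,\{S_p(n)\}$ in $\mathbb Z^2$, all starting at the origin. We study the intersection of their ranges,
$$\mathcal J_n=S_1[0,n]\cap\cdots\cap S_p[0,n].\tag{1.1}$$
Distances are measured in the maximum norm $|\cdot|$, and a *cluster* is a nearest-neighbor connected component. Let $V_n$ be the largest cardinality, and $D_n$ the largest diameter, of a cluster of $\mathcal J_n$. Clearly $V_n\le (D_n+1)^2$.

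The total size $J_n=\#\mathcal J_n$ is well understood. By Le Gall (1986) [see Chen (2010), Chapter 5, for general $p$],
$$\frac{(\log n)^p}{n}J_n\ \text{ converges in law to an almost surely positive limit.}\tag{1.2}$$
Chen (2005) proved that, with an explicit constant $c_p>0$,
$$\lim_{n\to\infty}\frac1{b_n}\log\mathbb P\Big\{J_n\ge\lambda\frac{n\,b_n^{p-1}}{(\log n)^p}\Big\}=-c_p\lambda^{1/(p-1)}\qquad(\lambda>0)\tag{1.3}$$
whenever $b_n\to\infty$ and $b_n=o((\log n)^{2/3})$. He deduced the law of the iterated logarithm for $J_n$.

Thus the intersection is smaller than a single range only by a logarithmic factor. A single range is connected, and one may ask how much of this connectivity the intersection retains. Dembo, Peres and Rosen (2007) showed that the largest disc contained in $\mathcal J_n$ has radius $n^{1/(2+2\sqrt p)+o(1)}$. We know of no better lower bound on $D_n$ in the literature. The connectivity of planar multiple points also appears among the open problems of Mörters and Peres (2010). For the related question about random interlacements in dimension $d\ge3$, see Zhuang (2021).

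The following theorems determine the scale at which connectivity is lost. In both, $X_n$ stands for either $V_n$ or $D_n^2$, and the positive constants depend only on $p$.

**THEOREM 1.** *There are constants $c,C$ such that*
$$\lim_{n\to\infty}\mathbb P\big\{n e^{-C\sqrt{\log n}}\le X_n\le n e^{-c\sqrt{\log n}}\big\}=1.\tag{1.4}$$

**THEOREM 2.** *There are constants $c_0,c,C$ such that, for all large $n$ and all $t$ with $\log\log n\le t\le c_0\sqrt{\log n}$,*
$$-C\,\frac{\log n}{t}\le\log\mathbb P\{X_n\ge ne^{-2t}\}\le-c\,\frac{\log n}{t}.\tag{1.5}$$

We prove that both statements remain true when each range in (1.1) is replaced by its $n^{1/5}$-neighborhood. This gives a continuous version.

**THEOREM 3.** *Let $D(\varepsilon)$ be the largest diameter of a component of the intersection of $p$ independent planar Wiener sausages of radius $\varepsilon$, started at the origin and run for unit time. There are constants $c,C$ such that*
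$$\lim_{\varepsilon\to0}\mathbb P\big\{e^{-C\sqrt{\log(1/\varepsilon)}}\le D(\varepsilon)\le e^{-c\sqrt{\log(1/\varepsilon)}}\big\}=1.\tag{1.6}$$

REMARK. Take $t=(\log n)^{1/3}$ in (1.5). The resulting probability is negligible compared with the one in (1.3). So even conditionally on the deviation in (1.3), with probability tending to one no cluster has more than $n\exp\{-2(\log n)^{1/3}\}$ sites.

The scale $\sqrt{\log n}$ has the following origin. The most visited boxes of side $N=\sqrt n\,e^{-t}$ receive order $t^2$ excursions from every walk [compare Dembo, Peres, Rosen and Zeitouni (2002)]. Covering such a box takes order $(\log N)^2$ excursions. Theorem 4 below shows that the number needed to form a giant cluster in it is exactly of order $\log N$. Equating $t^2$ with $\log N$ gives (1.4). We expect $(\log n)^{-1/2}\log(n/V_n)$ to converge in probability to a constant, but our methods do not prove this.

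The paper is organized as follows. Section 2 states the threshold and compares several models of excursions.

In Section 3 we prove the upper bound. We dominate the walks by level sets of Gaussian free fields and couple two pairs of fields so that the two intersections are disjoint. The coupling rests on a pathwise inequality, in the spirit of Beiglböck and Siorpaes (2015) and of the curvature game of Kohn and Serfaty (2006). The closest earlier result is that of Aru, Garban and Sepúlveda (2022). By a different method, they show that the set where a vector-valued free field has norm at most $a$ does not percolate when $a^6=o(\log N)$.

In Section 4 we prove the lower bound, which is the main difficulty. There the free field dominates in the wrong direction, so we work with the walks themselves. We explore a cluster and follow the conditional local time along an independent test walk. Harmonic measure is used in a related way by Makarov (1985), and for the free field by Ding and Li (2018). For walks, the conditional local time is not harmonic. We show that it is nearly subharmonic on average, through an exact symmetry that reverses the path between two excursions. Werner (2016) describes a related rewiring of loop soups.

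Section 5 derives Theorems 1–3.

## 2. A percolation threshold for excursions.

Write $B_r=\{x\in\mathbb Z^2:|x|\le r\}$ and $\partial B_r=\{x:|x|=r\}$, and let $A^{+r}=A+B_r$. Paths and circuits have nearest-neighbor steps; a $*$-path may also make diagonal steps. The constants $c,C$ may change from line to line. We use freely the Harnack inequality, the gradient estimate for harmonic functions and the potential kernel asymptotics in Lawler and Limic (2010).

Throughout, $N$ is a large power of 2. For $4N\le|x|\le5N$, run a walk from $x$ until it hits $\partial B_{6N}$. Let $\mu_x$ be the law of the set of sites that it visits in $B_{3N}$. Let $\mu_{x,y}$ be the same law conditioned on the endpoint $y$. Put $\mu=\mu_{(4N,0)}$, and let $\Xi_m$ be the union of $m$ independent samples from $\mu$.

**THEOREM 4.** *Let $\Xi^1,\dots,\Xi^p$ be independent copies of $\Xi_m$. For each $\delta>0$ there are $c_\delta,C_\delta>0$ such that, for large $N$, each of the following holds with probability at least $1-\delta$.*

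(i) *If $m\le c_\delta\log N$, no path in $(\Xi^1)^{+\sqrt N}\cap(\Xi^2)^{+\sqrt N}$ joins $B_{N/2}$ to $\partial B_N$.*

(ii) *If $m\ge C_\delta\log N$, one cluster of $\Xi^1\cap\cdots\cap\Xi^p$ contains all but a fraction $\delta$ of $B_N$.*

The next lemma shows that the endpoints of the excursions do not matter.

**LEMMA 1.** *Let $F$ be the union of $m$ independent sets, each with a law of the form $\mu_x$ or $\mu_{x,y}$. There is a coupling with $F\subset\Xi_{\lceil Cm\rceil}$, and another with $F\supset\Xi_{\lfloor cm\rfloor}$, each failing with probability at most $Ce^{-cm}$.*

PROOF. For $E\subset B_{3N}$, the probability of visiting exactly $E$ is a nonnegative harmonic function of the starting point in $3N<|x|<6N$. Hence $c\mu\le\mu_x\le C\mu$.

Now split the walk at its first visit to $\partial B_{4N}$ after its last visit to $B_{3N}$, or at time 0 if it misses $B_{3N}$. The probability of visiting exactly $E$ and ending at $y$ takes the form $\sum_{x'}g_E(x')q(x',y)$. Here $q(x',y)$ is the probability of going from $x'$ to $y$ without meeting $B_{3N}$. By the Harnack inequality, $q(x',y)$ is independent of $x'$ up to constant factors. The joint law is therefore comparable to a product law, and $c\mu\le\mu_{x,y}\le C\mu$.

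For the first coupling, obtain the $m$ sets by rejection sampling from one i.i.d. sequence with law $\mu$. The number of terms used is a sum of $m$ independent geometric variables with bounded mean. For the second, write each law as $c\mu+(1-c)\mu'$ and count the sets drawn from $\mu$. □

We also need a Poisson model. Let $\Lambda=B_{R-1}$. A *trajectory* is a path with $k\ge2$ steps whose two endpoints lie outside $\Lambda$ and whose other sites lie inside. Give it mass $\nu=4^{-k}$. After normalization, it enters along a uniform boundary edge and continues as a simple random walk. A *cloud of intensity $u$* is an ordered list of a Poisson$(u|\nu|)$ number of independent trajectories. Its law is invariant under time reversal.

Let $\ell(y)$ be the total number of visits of the cloud to $y\in\Lambda$, and let $\tau$ be the exit time of a walk from $\Lambda$. Reversing paths gives
$$\nu\{\text{the trajectory is at }y\text{ at step }j\}=\mathbb P_y\{\tau=j\}.\tag{2.1}$$
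Consequently
$$\mathbb E\ell(y)=u,\qquad \operatorname{Var}\ell(y)\le 2uG_\Lambda(y,y)\le Cu\log R,\tag{2.2}$$
where $G_\Lambda$ is the Green function. A walk started in $B_{aR}$, $1/8\le a\le2/3$, spends mean time of order $R^2$ there before $\tau$. So (2.1) also gives
$$c\le\nu\{\text{the trajectory hits }B_{aR}\}\le C.\tag{2.3}$$

## 3. Upper bounds.

This section proves Theorem 4(i). For functions vanishing outside a box $\Lambda$, put $\mathcal Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. The *free field* on $\Lambda$ is the centered Gaussian field with covariance $\mathcal L^{-1}$. We use two published results.

**(A)** [Lupu (2016); Zhai (2018), Theorem 3.1.] A cloud of intensity $u$ and a free field $h$ on the same box can be coupled so that $h>-\sqrt u$ at every visited site. (Apply the cited theorem with the exterior of the box as root and local time $u/4$ at the root.)

**(B)** [Köhler-Schindler and Tassion (2023), Theorem 1.] Let $\mathcal C(a,b)$ be the event of an open left-to-right crossing of $[-a,a]\times[-b,b]$. There is an increasing homeomorphism $\Phi$ of $[0,1]$ such that $\mathbb P(\mathcal C(4n,n))\ge\Phi(\mathbb P(\mathcal C(n,4n)))$ for every $n$ and every positively associated bond percolation invariant under the symmetries of $\mathbb Z^2$.

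In the rest of the section,
$$\Lambda=B_{32N-1},\qquad K=\lfloor\tfrac14\log_2N\rfloor,\qquad r=2^{-K}N.$$

**LEMMA 2.** *There is a coupling of $h=(h_1,h_2)$ and $h'=(h_1',h_2')$, each a pair of independent free fields on $\Lambda$, such that the following holds with probability $1-o(1)$. For every $x\in B_N$ there is $i\in\{1,2\}$ with*
$$h_i+h_i'\le-c\sqrt{\log N}\qquad\text{on }x+B_r.\tag{3.1}$$

PROOF. *Step 1: a pathwise inequality.* Let $M=9K$. For $t_1,\dots,t_M\in[-1,1]$ put $Z_0=1$ and
$$Z_j=\prod_{l\le j}\Big(1+\frac{\mathrm i\,t_l}{\sqrt M}\Big),\qquad X=\sum_jt_j,\qquad Y=\frac12\sum_jt_j\operatorname{Im}Z_{j-1}.$$
Then $|Z_j|\le2$ and $Y=\frac12\sqrt M(1-\operatorname{Re}Z_M)$. The number $\theta=\sum_j\arctan(t_j/\sqrt M)$ is an argument of $Z_M$, and $|\sqrt M\theta-X|\le1$. Moreover,
$$1-\operatorname{Re}Z_M\le1-|Z_M|+2|\theta|,\qquad |Z_M|\ge1+\frac2{5M}\sum_jt_j^2.$$
Therefore
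$$\min(Y+X,\,Y-X)\le1-\frac1{5\sqrt M}\sum_jt_j^2.\tag{3.2}$$

*Step 2: decomposition of the field.* Let $r_j=2^{-\lceil j/9\rceil}N$ for $1\le j\le M$, and let $\gamma=2^{-9}$. For $\lambda>0$ we have $\sum_jr_j^2(1+r_j^2\lambda)^{-2}\le27/\lambda$. By the spectral theorem we may write
$$h=h^0+\sum_{j=1}^M\gamma r_j(1+r_j^2\mathcal L)^{-1}\omega_j.\tag{3.3}$$
Here the $\omega_j$ are independent $\mathbb R^2$-valued standard white noises on $\Lambda$, and $h^0$ is an independent centered Gaussian field.

*Step 3: reflection.* To the nine indices $j$ with a given value of $r_j$, assign the nine classes of $\mathbb Z^2$ modulo 3. Let $\mathcal T_j$ consist of the tiles $T=r_j(z+[0,1)^2)$ that meet $B_N$ and have $z$ in the class of $j$. Fix a smooth $\eta:\mathbb R^2\to[0,1]$, equal to 1 on $[0,1]^2$ and supported in $(-\frac12,\frac32)^2$. Put $\eta_T(x)=\eta(x/r_j-z)$.

We construct inductively functions $t_j=\sum_{T\in\mathcal T_j}\tau_T\eta_T$ with $|\tau_T|\le1$, depending only on $\omega_1,\dots,\omega_j$. Define the functions $Z_j,X,Y$ pointwise as in Step 1. Since the scales decrease geometrically, the product rule gives
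$$|\nabla Z_j|\le \frac{C}{r_j\sqrt M},\qquad|\nabla^2Z_j|\le \frac C{r_j^2}.\tag{3.4}$$
Given $t_1,\dots,t_{j-1}$, set, for $T\in\mathcal T_j$,
$$f_T=\eta_T\cdot\big(\tfrac12\operatorname{Im}Z_{j-1}+1,\ \tfrac12\operatorname{Im}Z_{j-1}-1\big),\qquad w_T=(1+r_j^2\mathcal L)f_T.$$
The $w_T$, $T\in\mathcal T_j$, have disjoint supports in $\Lambda$. Positivity of $\mathcal L$ and (3.4) give $r_j\le\|w_T\|_2\le Cr_j$. Define
$$\xi_T=\frac{\langle\omega_j,w_T\rangle}{\|w_T\|_2},\qquad \bar\xi_T=\xi_T\mathbf 1_{\{|\xi_T|\le1/\gamma\}},\qquad\tau_T=\frac{\gamma r_j\bar\xi_T}{\|w_T\|_2},$$
$$\omega_j'=-\omega_j+2\sum_{T\in\mathcal T_j}\bar\xi_T\frac{w_T}{\|w_T\|_2}.$$
Then $|\tau_T|\le1$, as required.

Given $\omega_1,\dots,\omega_{j-1}$, the $\xi_T$ are independent standard normal coordinates of $\omega_j$. The map $\omega_j\mapsto\omega_j'$ keeps those coordinates with $|\xi_T|\le1/\gamma$ and negates everything else. It therefore preserves the conditional law, and the $\omega_j'$ are independent white noises. Define $h'$ by (3.3), using $-h^0$ and the $\omega'_j$. Then $h'$ has the law of $h$, and
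$$h+h'=2\sum_j\sum_{T\in\mathcal T_j}\tau_Tf_T=2(Y+X,\,Y-X).\tag{3.5}$$

*Step 4: conclusion.* A tile of side $r$ lies in one tile at each of the $K$ scales. The corresponding $K$ variables $\xi_T$ are independent standard normals. Each violates $\gamma\le|\xi_T|\le1/\gamma$ with probability at most $2^{-8}$. So at least half of them do so with probability at most $2^K2^{-4K}$.

There are at most $C4^K$ tiles of side $r$. Hence, with probability at least $1-C2^{-K}$, we have $\sum_jt_j(x)^2\ge cK$ for all $x\in B_N$. By (3.2) and (3.5), one component of $h+h'$ is then at most $2-c\sqrt K$ at $x$. By (3.4), $X$ and $Y$ are $C/r$-Lipschitz, and (3.1) follows. □

The next lemma lets us thicken the ranges. Its proof is a discrete form of the usual argument for independence across concentric annuli [see, e.g., Gwynne and Miller (2020)].

**LEMMA 3.** *There is a constant $b$ such that, for a free field $h$ on $\Lambda$, the following event has probability $o(1)$: for some $x\in B_N$ there are two paths $\pi,\pi'$ from $x+B_{\sqrt N}$ to $x+\partial B_r$ with $\min_\pi h>\max_{\pi'}h+3b$.*

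PROOF. Fix $x$. Let $\rho_j=8^{-j}N$, and let $k$ be the largest index with $\rho_k/8\ge\sqrt N$. For $0\le j\le k$ put
$$U_j=x+B_{\rho_j-1},\qquad A_j=\{y:\rho_j/8\le|y-x|\le\rho_j/4\}.$$
On $U_j$ write $h=h^j+\chi_j$, where $\chi_j$ is the harmonic extension of the values outside $U_j$. The field $h^j$ is a free field on $U_j$, independent of those values. Set $\chi_{-1}=0$.

Let $F_j$ be the event that $A_j$ is crossed by a path on which $h^j>b$, or by one on which $h^j<-b$. It is independent of the field outside $U_j$ and determined by the field outside $U_{j+1}$. So the $F_j$ are independent. By (2.3) and the invariance principle, a cloud of intensity $b^2$ in $U_j$ contains a circuit around $A_j$ with probability at least $1-e^{-cb^2}$. By (A) and symmetry, $\mathbb P(F_j)\le2e^{-cb^2}$.

The functions $\chi_j-\chi_{j-1}$ are independent, and harmonic on $U_j$. On $x+B_{3\rho_j/4}$ their variances are bounded, being differences of Green functions of boxes of comparable size. Let $\sigma_j$ be the maximum of $|\chi_j-\chi_{j-1}|$ on $x+B_{\rho_j/2}$. By the Harnack inequality, $\sigma_j$ is at most $C$ times the average of $|\chi_j-\chi_{j-1}|$ under harmonic measure from $x$ on $x+\partial B_{3\rho_j/4}$. Jensen's inequality gives $\mathbb Ee^{\sigma_j}\le C$. By the gradient estimate, the oscillation $O_j$ of $\chi_j$ on $A_j$ satisfies
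$$O_j\le C\sum_{i\le j}8^{i-j}\sigma_i,\qquad\text{so that}\qquad\sum_{j\le k}O_j\le C\sum_{j\le k}\sigma_j.$$

The paths $\pi,\pi'$ both cross at least $k/3$ of the annuli. In each of these, either $F_j$ occurs or $O_j>b$. The probability for the given $x$ is therefore at most
$$2^{k+1}\big(2e^{-cb^2}\big)^{k/6}+C^{k+1}e^{-cbk}.$$
This is at most $N^{-3}$ if $b$ is large. Now sum over $x$. □

PROOF OF THEOREM 4(i). Let $v=c_1\log N$, with $c_1$ small. From every site of $\mathbb Z^2$ start a Poisson$(v/N^2)$ number of independent walks, each stopped at distance $12N$ from its starting point. Let $\Pi^1,\Pi^2$ be independent copies of the set they visit, and put
$$\mathcal X=(\Pi^1)^{+\sqrt N}\cap(\Pi^2)^{+\sqrt N}.$$
Only walks starting in $B_{14N}$ affect $\mathcal X\cap B_N$, and these stay in $\Lambda$.

Take a cloud of intensity $u$ in $\Lambda$ and mark each of its visits independently with probability $N^{-2}$. The parts of the trajectories after their first marks form a Poisson family of walks run until they leave $\Lambda$. By (2.1) and Jensen's inequality, its intensity at $y$ is
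$$uN^{-2}\,\mathbb E_y(1-N^{-2})^{\tau-1}\ge cuN^{-2}.$$
Taking $u=Cv$ and using (A), we may assume that the relevant walks of $\Pi^i$ lie in $\{h_i>-\lambda\}$, where $\lambda=\sqrt{Cv}$.

Let $\mathcal X(h)$ be the set of $x\in B_N$ such that, for both $i=1$ and $i=2$, some path in $(x+B_r)\cap\{h_i>-\lambda\}$ joins $x+B_{\sqrt N}$ to $x+\partial B_r$. Every walk has diameter at least $12N$, so $\mathcal X\cap B_N\subset\mathcal X(h)$.

Use the coupling of Lemma 2. Suppose that $x\in\mathcal X(h)\cap\mathcal X(h')$ and that (3.1) holds with index $i$. We obtain one path on which $h_i>-\lambda$ and another on which $h_i<\lambda-c\sqrt{\log N}$. For small $c_1$, Lemma 3 excludes this. Hence $\mathcal X(h)\cap\mathcal X(h')=\varnothing$ with probability $1-o(1)$.

A horizontal and a vertical crossing of $B_N$ share a site, and their probabilities are equal by symmetry. Consequently
$$\mathbb P\{\mathcal X\text{ crosses }B_N\text{ from left to right}\}\le\tfrac12+o(1).\tag{3.6}$$

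Declare an edge open when both its ends are in $\mathcal X$. This percolation is invariant, and it is positively associated by Harris' inequality. By (3.6) and (B), the probability of $\mathcal C(N/4,N)$ is bounded away from 1. A path from $B_{N/2}$ to $\partial B_N$ crosses one of four copies of that rectangle in the short direction. By positive association, $\mathcal X$ contains no such path with probability at least some $c_*>0$ independent of $N$.

Apply Lemma 1 to the walks starting in $4N\le|x|\le5N$. It shows that $\Pi^i$ contains a copy of $\Xi_{m_0}$, $m_0=\lfloor c\log N\rfloor$, with probability $1-o(1)$. Let $\beta_m$ be the probability of the crossing in Theorem 4(i). Then $1-\beta_{m_0}\ge c_*/2$. If $km\le m_0$, splitting the samples into $k$ independent groups gives
$$(1-\beta_m)^k\ge1-\beta_{m_0}\ge c_*/2.$$
Taking $k$ large in terms of $\delta$ yields $\beta_m\le\delta$. □

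## 4. Lower bounds.

This section proves Theorem 4(ii). Take $p$ independent clouds of intensity $u$ in $\Lambda=B_{R-1}$. A site of $\Lambda$ is *open* if every cloud visits it, and *closed* otherwise.

Call a random set $\mathcal A$ a *stopping set* if it is $*$-connected, contains $\Lambda^c$, and each event $\{\mathcal A=A\}$ is determined by which sites of $A\cap\Lambda$ each cloud visits. Let $Y$ be a simple random walk, independent of the clouds, started uniformly in $\Lambda$. Let $T$ be the first time that $Y$ is at distance less than 16 from $\mathcal A$.

**THEOREM 5.** *For every stopping set $\mathcal A$ and every $R\ge2$,*
$$\mathbb P\{Y_T+B_{17}\text{ contains a closed site}\}\le \frac{C\log R}{u}.\tag{4.1}$$

We may assume that $u$ exceeds a large multiple of $\log R$. It suffices to treat the sites missed by one given cloud, whose local time we denote by $\ell$.

Fix for now a deterministic $*$-connected set $A\supset\Lambda^c$. Put $U=\mathbb Z^2\setminus A$ and $d(y)=\operatorname{dist}(y,A)$, and let $G_U$ be the Green function of the walk killed on $A$. For $a,b\in A$ and $y\in U$, let $P_a(y)$ be the probability that the walk from $y$ first enters $A$ at $a$. Let $H(a,b)=H(b,a)$ be the sum of $4^{-k}$ over all paths from $a$ to $b$ with $k\ge2$ steps whose other sites lie in $U$.

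Write the trajectories of the cloud one after another, separated by breaks. Replace each maximal run of sites in $U$ by a *gap*. We call the result the *$A$-skeleton*. Let $a_j$ and $b_j$ be the sites just before and just after the $j$th gap. A skeleton with $M$ trajectories and $k$ steps inside $A$ has probability
$$e^{-u|\nu|}\frac{u^M}{M!}\,4^{-k}\prod_jH(a_j,b_j).\tag{4.2}$$
Given the skeleton, the gaps are filled by independent walks conditioned on their endpoints. The conditional mean of $\ell(y)$, $y\in U$, is therefore
$$\varphi(y)=\sum_j\varphi_j(y),\qquad\varphi_j(y)=\frac{P_{a_j}(y)P_{b_j}(y)}{H(a_j,b_j)}.\tag{4.3}$$
For $y\in A\cap\Lambda$ put $\varphi(y)=\ell(y)$.

For a unit vector $e$ let $\nabla_ef(y)=f(y+e)-f(y)$. Write $\nabla f=(\nabla_ef)_e\in\mathbb R^4$ and $\Delta f=\frac14\sum_e\nabla_ef$.

**LEMMA 4.** *Uniformly in $A$, $z$ and $s\ge1$,*
$$\sum_{y:\,d(y)\le s}G_U(z,y)\le Cs^2.\tag{4.4}$$
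*Moreover, $\varphi_j(y)\le C$ for every $j$ and every $y\in U$.*

PROOF. Suppose $d(y)\le s$. With probability at least $c$, the walk from $y$ traces a circuit around $y+B_s$ within $Cs^2$ steps. This circuit meets $A$, because $A$ is infinite and $*$-connected. The strong Markov property gives (4.4).

Next let $B=y+B_{d(y)/2}$. By the Harnack inequality, $P_{a_j}$ and $P_{b_j}$ are constant on $B$ up to bounded factors. The walk filling the $j$th gap is a Doob transform by $P_{b_j}$. Stopping it on first entering $B$, we bound its mean number of visits to $B$ by
$$\max_{y'\in B}\sum_{y''\in B}G_U(y',y'')\frac{P_{b_j}(y'')}{P_{b_j}(y')}\le Cd(y)^2.$$
This mean equals $\sum_{y'\in B}\varphi_j(y')$, which is at least $c\,d(y)^2\varphi_j(y)$. □

Fix a smooth nonincreasing function $\Psi$, equal to 1 on $(-\infty,u/2]$ and to 0 on $[3u/4,\infty)$, with $|\Psi'|\le C/u$ and $|\Psi''|\le C/u^2$.

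A priori, $\Delta\varphi(y)$ can be as large as $u/d(y)^2$. The next lemma gains the factor $u$ in one direction, after averaging over the way the endpoints are paired.

**LEMMA 5.** *Let $F$ be an event determined by which sites of $A$ each cloud visits. If $d(y)\ge2$, then*
$$\mathbb E\big[\Psi'(\varphi(y))\,\Delta\varphi(y);F\big]\le\frac{C}{u\,d(y)^2}\,\mathbb P(F).\tag{4.5}$$

PROOF. All functions are evaluated at $y$, and $d=d(y)$. Sums run over the gaps with $\varphi_j>0$; the other gaps contribute nothing at $y$ or its neighbors. Put
$$\alpha_j=\nabla P_{a_j}/P_{a_j},\qquad\beta_j=\nabla P_{b_j}/P_{b_j}.$$
These vectors have length at most $C/d$. Since $P_{a_j}$ and $P_{b_j}$ are harmonic,
$$4\Delta\varphi=\sum_j\varphi_j\,\alpha_j\cdot\beta_j.$$
Let $\psi(s)=-\Psi'(s)/s$. This function is nonnegative, supported in $[u/2,3u/4]$, bounded by $C/u^2$, and $C/u^3$-Lipschitz. Put $\psi_{jk}=\psi(\varphi-\varphi_j-\varphi_k)$.

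For $j<k$, reverse the portion of the skeleton from $b_j$ to $a_k$, including any breaks and gaps inside it. This is an involution on skeletons with at least $k$ gaps. It changes the $j$th and $k$th gaps by
$$(a_j,b_j),\ (a_k,b_k)\ \longmapsto\ (a_j,a_k),\ (b_j,b_k),$$
and merely reverses the gaps between them. It preserves the number of trajectories, the event $F$ and $\psi_{jk}$. It also preserves the product in (4.2) once the factors $H(a_j,b_j)$ and $H(a_k,b_k)$ are removed.

Sum this reduced product over all skeletons against
$$\mathbf 1_F\,\psi_{jk}\big[(\nabla P_{a_j}\!\cdot\nabla P_{b_j})P_{a_k}P_{b_k}+P_{a_j}P_{b_j}(\nabla P_{a_k}\!\cdot\nabla P_{b_k})\big].$$
This expression vanishes unless all four values $P_{a_j},P_{b_j},P_{a_k},P_{b_k}$ are positive. In that case $H$ is positive for both pairings. Changing variables by the involution and summing over $j<k$, we obtain the identity
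$$\mathbb E\Big[\sum_{j<k}\varphi_j\varphi_k\psi_{jk}(\alpha_j\cdot\beta_j+\alpha_k\cdot\beta_k);F\Big]
=\mathbb E\Big[\sum_{j<k}\varphi_j\varphi_k\psi_{jk}(\alpha_j\cdot\alpha_k+\beta_j\cdot\beta_k);F\Big].\tag{4.6}$$

By Lemma 4, $|\psi_{jk}-\psi(\varphi)|\le Cu^{-3}\mathbf 1_{\{\varphi\le u\}}$. Replacing $\psi_{jk}$ by $\psi(\varphi)$ thus changes each sum by at most $C/(ud^2)$. Adding the diagonal terms costs at most $C\psi(\varphi)d^{-2}\sum_j\varphi_j^2\le C/(ud^2)$. After these changes, the left sum is
$$4\psi(\varphi)\varphi\,\Delta\varphi=-4\Psi'(\varphi)\Delta\varphi,$$
while the right sum is
$$\tfrac12\psi(\varphi)\Big(\Big\|\sum_j\varphi_j\alpha_j\Big\|^2+\Big\|\sum_j\varphi_j\beta_j\Big\|^2\Big)\ge0.$$
This proves (4.5). □

We next control the gradient of $\varphi$. A *dyadic square* of side $s=2^k\ge1$ is a set $Q=\mathbb Z^2\cap s(z+[0,1)^2)$ with $z\in\mathbb Z^2$. Let $\hat Q=Q^{+2s}$. When $\hat Q\subset\Lambda$, let $\varphi^Q$ be the function (4.3) for the set $A=\hat Q^c$, and define
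$$X_Q=\kappa\sum_{y\in Q}\frac{\|\nabla\varphi^Q(y)\|^2}{u+\varphi^Q(y)}-\frac1{us^2}\sum_{y\in Q}\varphi^Q(y),\tag{4.7}$$
where $\kappa>0$ is a constant to be chosen. The proof below combines the forward–backward decomposition of Lyons and Zheng (1988) with the method of mixtures [de la Peña, Klass and Lai (2004)].

**LEMMA 6.** *There is $\kappa>0$ such that $\mathbb E\exp\{\sum_{Q\in\mathcal Q}X_Q\}\le1$ for every family $\mathcal Q$ of dyadic squares whose enlargements $\hat Q$ are disjoint and contained in $\Lambda$.*

PROOF. Fix one square $Q$ of side $s$, a site $y\in Q$ and a neighbor $y'=y+e$. In this proof $P$ and $H$ are the kernels of $\hat Q$. A gap with endpoints $(a,b)$ contributes $\phi=P_a(y)P_b(y)/H(a,b)$ to $\varphi^Q(y)$. It contributes $g+g^*$ to $s\nabla_e\varphi^Q(y)$, where
$$g=s\,\frac{P_a(y')\,\nabla_eP_b(y)}{H(a,b)},\qquad g^*=s\,\frac{P_b(y)\,\nabla_eP_a(y)}{H(a,b)}.$$
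By the gradient estimate and Lemma 4, $|g|,|g^*|\le C\phi\le C'$.

Given the past at the moment of entry from $a$, the exit point $b$ has law proportional to $H(a,b)$. Since $\sum_bP_b\equiv1$, the conditional mean of $g$ is zero. We claim that, for a large constant $C_0$ and all real $\theta$,
$$\mathbb E\big[\exp\{\theta g-C_0\theta^2\phi\}\mid\text{past}\big]\le1.\tag{4.8}$$
For $|\theta|\le1/(2C')$, this follows from $e^{x-x^2}\le1+x$ on $[-\frac12,\frac12]$ and $g^2\le CC'\phi$. For larger $|\theta|$, the exponent is nonpositive once $C_0$ is large.

Now choose $y_Q,e_Q,\theta_Q$ for each $Q\in\mathcal Q$. Passages through the different $\hat Q$ occur one after another. So the product of the factors in (4.8) along the list of trajectories is a nonnegative supermartingale, and its final value has mean at most 1. By time reversal, the same bound holds with $g^*$ in place of $g$. Put $\zeta_Q=s_Q\nabla_{e_Q}\varphi^Q(y_Q)$, where $s_Q$ is the side of $Q$. The Cauchy–Schwarz inequality gives, with $C_1=4C_0$,
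$$\mathbb E\exp\Big\{\sum_Q\big(\theta_Q\zeta_Q-C_1\theta_Q^2\varphi^Q(y_Q)\big)\Big\}\le1.$$
Integrate each $\theta_Q$ against the probability density proportional to $e^{-C_1u\theta^2}$, and use $(1+x)^{-1/2}\ge e^{-x}$. This yields
$$\mathbb E\exp\Big\{\sum_Q\Big(\frac{\zeta_Q^2}{4C_1(u+\varphi^Q(y_Q))}-\frac{\varphi^Q(y_Q)}u\Big)\Big\}\le1.$$
Finally, average over independent uniform choices of $(y_Q,e_Q)$ and apply Jensen's inequality. The lemma follows with $\kappa=1/(16C_1)$. □

The squares met by the test walk depend on the cloud. We handle this by a lattice animal bound, as in Cox, Gandolfi, Griffin and Kesten (1993).

Consider the dyadic squares of side at most $R$ that meet $\Lambda$. Call two of them adjacent if their sides differ by a factor at most 2 and their enlargements intersect. This graph has bounded degree and at most $CR^2$ vertices. It therefore has at most $R^2C^k$ connected subsets of size $k$. Define
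$$Z=\max_{\mathcal S,\mathcal Q}\Big(\sum_{Q\in\mathcal Q}X_Q-C_2\#\mathcal S\Big),$$
where $\mathcal S$ is connected and $\mathcal Q\subset\mathcal S$ is as in Lemma 6. For large $C_2$, Lemma 6 gives $\mathbb Ee^Z\le CR^2$. Hence
$$\mathbb EZ^+\le C\log R.\tag{4.9}$$

PROOF OF THEOREM 5. Let $\mathcal F$ be generated by $\mathcal A$ and the $\mathcal A$-skeletons of all the clouds. From now on, $U$, $d$ and $\varphi$ refer to $A=\mathcal A$. Because $\mathcal A$ is a stopping set, $\varphi(y)=\mathbb E[\ell(y)\mid\mathcal F]$. By (2.2) and Chebyshev's inequality,
$$\mathbb E\Psi(\varphi(Y_0))\le C\log R/u.\tag{4.10}$$

Let $G(y)$ be the conditional mean number of visits of $Y$ to $y$ before time $T$. It depends only on $\mathcal A$, and it vanishes unless $d(y)\ge16$. At neighboring sites of $U$, the values of $\varphi$ differ by a factor at most 16. Taylor's formula thus gives
$$\Delta(\Psi\circ\varphi)\le\Psi'(\varphi)\Delta\varphi+Cu^{-2}\|\nabla\varphi\|^2\mathbf 1_{\{\varphi\le16u\}}.$$
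Summing (4.4) over dyadic $s$ gives $\sum_yG(y)d(y)^{-2}\le C\log R$. Apply Dynkin's formula, (4.10), and Lemma 5 with $F=\{\mathcal A=A\}$. We obtain
$$\mathbb E\Psi(\varphi(Y_T))\le\frac Cu\big(\log R+\mathbb E\,\Sigma\big),\qquad
\Sigma=\sum_yG(y)\frac{\|\nabla\varphi(y)\|^2}{u}\mathbf 1_{\{\varphi(y)\le16u\}}.\tag{4.23a}$$

We show that $\mathbb E\Sigma\le C\log R$. For $y\in U$, let $Q(y)$ be the dyadic square containing $y$ whose side $s$ is the largest power of 2 not exceeding $\max(1,d(y)/16)$. On its enlargement we have $d\le35s$, and also $d\ge13s$ if $d(y)\ge16$. Consequently, any two of the squares $Q(y)$ with intersecting enlargements are adjacent.

Let $\mathcal S$ consist of those squares $Q=Q(y)$ for which $Y$ visits $\hat Q$ before hitting $\mathcal A$. This set is connected, or empty. Once $Y$ visits $\hat Q$, it spends mean time at least $cs^2$ within distance $s$ of $\hat Q$ before hitting $\mathcal A$. These regions lie in $\{d\le36s\}$, and for fixed $s$ they have bounded overlap. By (4.4), the mean number of squares of side $s$ in $\mathcal S$ is bounded. Therefore
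$$\mathbb E\#\mathcal S\le C\log R.\tag{4.11}$$

Call $Q$ *light* if $Q=Q(y)$ for some $y$ with $d(y)\ge16$ and $\varphi(y)\le16u$. Then $\hat Q\subset U$, and $\varphi\le Cu$ on $Q$ by the Harnack inequality. We need two estimates for light squares.

First, the map $(\zeta,x)\mapsto\|\zeta\|^2/(u+x)$ is convex, and $\varphi=\mathbb E[\varphi^Q\mid\mathcal F]$ on $\hat Q$. By (4.7) and Jensen's inequality,
$$\frac1u\sum_{y\in Q}\|\nabla\varphi(y)\|^2\le C\big(\mathbb E[X_Q\mid\mathcal F]+C\big).\tag{4.12}$$

Second,
$$G(y)\le C\,\mathbb P\{Q\in\mathcal S\mid\mathcal F\}\qquad(y\in Q).\tag{4.13}$$
Indeed, a walk coming from outside enters $\hat Q$ at a site $y'$ with $|y'-y|\ge2s$. For such a site, the Harnack inequality and (4.4) give $G_U(y',y)\le C$. Walks starting inside $\hat Q$ contribute at most
$$(\#\Lambda)^{-1}\sum_{z\in\hat Q}G_U(z,y)\le Cs^2/\#\Lambda,$$
which is at most $C$ times the probability of starting in $\hat Q$.

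Since $Y$ is independent of the clouds, (4.12) and (4.13) imply
$$\mathbb E\Sigma\le C\,\mathbb E\sum_{Q\in\mathcal S,\ Q\text{ light}}(X_Q+C).$$
The light squares of $\mathcal S$ split into a bounded number of families with disjoint enlargements. The last sum is thus at most $C(Z^++\#\mathcal S)$. By (4.9) and (4.11), $\mathbb E\Sigma\le C\log R$. We have proved
$$\mathbb P\{\varphi(Y_T)\le u/2\}\le\mathbb E\Psi(\varphi(Y_T))\le C\log R/u.\tag{4.14}$$

It remains to pass from $\varphi$ to the visited sites. If $1\le d(y)<16$, the conditional variance of $\ell(y)$ is at most $2G_U(y,y)\varphi(y)\le C\varphi(y)$, by (4.4). It is zero if $y\in\mathcal A$. Chebyshev's inequality and (4.14) give
$$\mathbb P\{\ell(Y_T)<u/4\}\le C\log R/u.$$
Now let $x,y\in\Lambda$ be distinct, with $|x-y|\le17$. After each visit to $y$, the trajectory reaches $x$ before returning to $y$ with conditional probability at least $c$. So the probability that some such pair has $\ell(y)\ge u/4$ and $\ell(x)=0$ is at most $CR^2e^{-cu}\le C/u$. Summing over the $p$ clouds proves (4.1). □

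PROOF OF THEOREM 4(ii). Take $R=6N$ and $u=C_3\log N$. We apply Theorem 5 to two stopping sets.

First let $\mathcal C$ consist of $\Lambda^c$ and all sites joined to it by open paths. Let $\mathcal A$ be the union of $\mathcal C$ and its outer boundary, whose sites are closed. If $Y_0\notin\mathcal C$, then $Y_T\notin\mathcal C$ and $Y_T$ is within distance 16 of $\mathcal C$. It is then within distance 16 of a closed site. By (4.1), the mean fraction of $B_N$ lying outside $\mathcal C$ is at most $C/C_3$.

Next let $\mathcal C'$ consist of $\{|x|\ge2N\}$ and all sites joined to it by closed $*$-paths, and take $\mathcal A=(\mathcal C')^{+1}$. Suppose that a closed $*$-path crosses the annulus $\{N<|x|<2N\}$. With conditional probability at least $c$, the walk $Y$ starts in $B_N$ and traces a circuit around $B_{N+1}$ before leaving $B_{3N/2}$. This circuit meets the closed path. So $Y_T\in B_{3N/2}$, and $Y_T$ is within distance 17 of a closed site. By (4.1), a closed crossing has probability at most $C/C_3$. When there is none, planar duality provides an open circuit around the annulus.

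Every site of $\mathcal C\cap B_N$ is joined to this circuit by an open path inside $B_{2N}$. For $C_3$ large, Markov's inequality therefore shows that, with probability at least $1-\delta/2$, one open cluster in $B_{3N}$ contains all but a fraction $\delta$ of $B_N$.

Finally, start each trajectory at its first visit to $\partial B_{4N}$. By (2.3) and Lemma 1, the sites visited by a cloud in $B_{3N}$ are contained in a copy of $\Xi_{\lceil Cu\rceil}$ with probability $1-o(1)$. The event above is increasing, so the theorem follows. □

## 5. The largest cluster.

We now derive Theorems 1–3. By monotonicity, it is enough to prove the upper bounds for the thickened ranges and the lower bounds for the ranges themselves.

An *excursion around $z$* begins at a visit to $z+\partial B_{4N}$ and ends at the next visit to $z+\partial B_{6N}$. The next excursion begins at the following visit to $z+\partial B_{4N}$. Take finitely many sites $z$ for which the boxes $z+B_{6N}$ are disjoint. Remove the excursions around these sites from the walks, retaining their endpoints but not their durations. By the strong Markov property, the excursions are conditionally independent given what remains, and their traces have translated laws $\mu_{x,y}$. Lemma 1 and Theorem 4 therefore apply independently at the different sites.

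We also use the following consequence of the potential kernel asymptotics. When $L/N$ is large, a walk from $\partial B_{6N}$ leaves $B_L$ before hitting $B_{4N}$ with probability of order $1/\log(L/N)$. A walk from $B_L$ hits $B_{4N}$ before leaving $B_{3L}$ with probability at least $c/\log(L/N)$.

PROOF OF THE UPPER BOUNDS IN THEOREMS 1 AND 2. Only the first two walks are needed. Let $N$ be a power of 2 within a factor 2 of $\sqrt n\,e^{-3t}$, and put $R=\sqrt n\,e^t$. Note that $n^{1/5}\le\sqrt N$. Fix a small $\delta>0$, and let $m=\lfloor c_2\log n\rfloor$, with $c_2$ small in terms of $\delta$.

The walks leave $B_R$ by time $n$ with probability at most $C\exp\{-ce^{2t}\}$. Consider the sites $z\in N\mathbb Z^2\cap B_{2R}$, of which there are at most $Ce^{8t}$. After each excursion around $z$, a walk leaves $B_R$ before starting another with probability at least $c/t$. So the probability that, for some $z$, more than $m$ excursions begin before the exit from $B_R$ is at most
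$$Ce^{8t}e^{-cm/t}\le\exp\{-c'\log n/t\},\tag{5.1}$$
provided $t\le c_0\sqrt{\log n}$ with $c_0$ small.

Call $z$ *bad* if the first $m$ excursions of the two walks around $z$ produce the crossing of Theorem 4(i), translated by $z$. Any $k$ sites at mutual distances greater than $12N$ are all bad with probability at most $(2\delta)^k$.

Suppose that $X_n\ge ne^{-2t}$ for the thickened ranges, and that neither exceptional event above occurs. Then some cluster has diameter at least $\frac12\sqrt n\,e^{-t}$. The sites $z$ for which $z+B_{N/2}$ meets this cluster contain a self-avoiding $*$-path in $N\mathbb Z^2$ of length $k=\lfloor e^{2t}/8\rfloor$. All its sites with $|z|>6N$ are bad, and at least $ck$ of those are at mutual distances greater than $12N$. For small $\delta$, the probability of such a path is at most
$$Ce^{8t}\,8^k(2\delta)^{ck}\le Ce^{8t}e^{-k}.$$
Since $e^{2t}\ge(\log n)^2$, the term (5.1) dominates the other errors. This proves the upper bound in (1.5). Taking $t=c_0\sqrt{\log n}$ gives the upper bound in (1.4). □

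For the lower bounds, let $N$ be the smallest power of 2 with $N\ge2\sqrt n\,e^{-t}$, and put $L=\lfloor\sqrt n\,e^{-t/2}\rfloor$. Let $m=\lceil C_4\log n\rceil$. By Lemma 1 and Theorem 4(ii), we may fix $C_4$ so that the following holds:

$$\begin{gathered}\text{given their endpoints, }m\text{ excursions of each walk around a site produce}\\ \text{a cluster of at least }2N^2\text{ sites with probability at least }1/2.\end{gathered}\tag{5.2}$$

If these excursions are completed by time $n$, such a cluster forces $X_n\ge ne^{-2t}$.

PROOF OF THE LOWER BOUND IN THEOREM 2. Each walk completes $m$ excursions around the origin before leaving $B_L$ with probability at least $(1-C/t)^m\ge e^{-C'\log n/t}$. This event is determined by what remains after the excursions are removed. The probability that some walk stays in $B_L$ up to time $n$ is at most $C\exp\{-ce^t\}\le Cn^{-c}$. By (5.2),
$$\mathbb P\{X_n\ge ne^{-2t}\}\ge\tfrac12e^{-pC'\log n/t}-Cn^{-c}.$$
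The last term is negligible because $t\ge\log\log n$. □

PROOF OF THE LOWER BOUND IN THEOREM 1. Take $t=C_5\sqrt{\log n}$ and $\rho=\sqrt n/\log n$. With probability tending to one, every walk leaves $B_\rho$ before time $n$, and stays in $B_{\rho/2}$ up to time $n'=\lfloor n/(\log n)^3\rfloor$.

Consider the sites $z\in L\mathbb Z^2$ with $z+B_{3L}\subset B_\rho$. Say that a walk *reaches* $z$ if it hits $z+B_L$ before leaving $B_\rho$. Say that $z$ is *thick* for the walk if, in addition, it completes $m$ excursions around $z$ between that first hit and its next exit from $z+B_{3L}$. Given the past at the first hit, this has probability at least
$$\frac ct\Big(1-\frac Ct\Big)^m\ge q:=e^{-t/(4p)},\tag{5.3}$$
provided $C_5$ is large.

Split the sites into 49 classes modulo $7L$. Within a class, the boxes $z+B_{3L}$ are disjoint. By (1.2), $J_{n'}\ge n/(\log n)^{p+4}$ with probability tending to one. On this event and the preceding ones, some class contains at least $k_0=\lceil e^{t/2}\rceil$ sites reached by all the walks.

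Fix a class, and put $k_i=\lceil qk_{i-1}/2\rceil$. Let $F_i$ be the set of its sites that are thick for the walks $1,\dots,i-1$ and reached by the walks $i+1,\dots,p$. This set is independent of the $i$th walk. The trials of that walk at the sites of $F_i$ take place one after another,and each succeeds with conditional probability at least $q$. Hence the probability that it reaches $k_{i-1}$ sites of $F_i$, while fewer than $k_i$ of them are thick for it, is at most $e^{-qk_{i-1}/8}=o(1)$.

Apply this for $i=1,\dots,p$ and for each class. With probability tending to one, some class has at least
$$k_p\ge2^{-p}e^{t/4}$$
sites that are thick for all the walks.

Within each class, thickness is determined by what remains after the excursions around its sites are removed. By (5.2) and conditional independence, the probability that a class has $k_p$ such sites and none of them carries a cluster of $2N^2$ sites is at most $2^{-k_p}$. The excursions involved are completed before the exit from $B_\rho$, hence before time $n$. So $X_n\ge ne^{-2t}$ with probability tending to one. □

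PROOF OF THEOREM 3. Let $n=\lfloor\varepsilon^{-5/2}\rfloor$. The two diagonal coordinates of a planar simple random walk are independent. By Komlós, Major and Tusnády (1976), we can couple each $S_j$ with a Brownian motion $W_j$ so that, with probability tending to one, $S_j[0,n]$ and $\sqrt{n/2}\,W_j[0,1]$ are at Hausdorff distance $O(\log n)$.

After scaling by $\sqrt{n/2}$, the sausages have radius of order $n^{1/10}$. Each therefore contains the corresponding range, together with the lattice edges between its sites. Conversely, every lattice site within distance 1 of a scaled sausage lies in the $n^{1/5}$-neighborhood of the range. Up to constant factors, $\sqrt n\,D(\varepsilon)$ thus lies between $D_n$ and the corresponding diameter for the thickened ranges. Now (1.6) follows from (1.4). □
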